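# Dimer crystals in atomic mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Light spin-1/2 fermions that scatter inelastically off heavy atoms in a uniform optical lattice are described by the Holstein-Hubbard model. It is proved that this model, with all phonon states and tunneling processes retained, forms a crystal of singlet dimers at quarter filling in every dimension $d\ge2$. At strong coupling this happens throughout the range $2g^2/\omega_0<U<4g^2/\omega_0$, and the range is sharp. The crystal has $4d$ gapped ground states and keeps its long-range order at positive temperature. At half filling no intermediate state survives in the same limit. For the half-filled chain in the opposite regime, a renormalization-group calculation gives the boundaries of a dimer phase in closed form.

## I. Introduction

Optical lattices allow tunneling rates and local interactions of ultracold atoms to be tuned separately [1]. In a mixture of heavy atoms (HA) and light fermionic atoms (LFA), the oscillations of the HA act as local phonons. Ziegler [2] proposed that such a mixture supports dimer states at moderate interaction, between a Néel state and a density wave. His dimer states were obtained at half filling from a truncated effective Hamiltonian without single-fermion tunneling. They are excited states, to be prepared in a modulated lattice.

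Later work has shown where stable dimers might be found. Second-order effective models favor nearest-neighbor singlets below half filling [3,4]. Han, Kivelson and Yao [4] identified the range of interactions in which this happens and noted that commensurate densities could be insulating. Simulations of effective models found singlet crystals at quarter filling on the square lattice and on a tube [5]. For the half-filled chain, a narrow bond-ordered phase was found by renormalization-group and Monte Carlo methods [6]. Rigorous results on order concern other states: charge order with an added nearest-neighbor repulsion [7], and Néel order without phonons [8].

The purpose of this paper is to prove that dimers form a thermodynamic phase of the full model. The lattice is uniform and all interactions are on-site, so the dimerization is spontaneous. No earlier proof of such a phase in this model appears to exist. Quantum Pirogov-Sinai theory [9] does not apply directly, because the leading Hamiltonian contains non-commuting exchange terms and its ground states are entangled. Its contour method is combined here with Yarotsky's treatment of relatively bounded perturbations [10].

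## II. Holstein-Hubbard Model

The wells $x$ form the torus $\Lambda=(\mathbb Z/L\mathbb Z)^d$, where $L$ is a multiple of 4. Nearest-neighbor bonds are written $\ell=\langle x,y\rangle$, and distances are measured in the maximum norm. With $n_x=n_{x\uparrow}+n_{x\downarrow}$, $D_x=n_{x\uparrow}n_{x\downarrow}$ and $N_x=b_x^\dagger b_x$, the Hamiltonian is

$$-J\sum_{\langle x,y\rangle,\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+h.c.)+\sum_x\big[\omega_0N_x+g(b_x^\dagger+b_x)n_x+UD_x\big].$$

The Lang-Firsov transformation turns it into

$$H=\sum_x(\omega_0N_x+\gamma D_x)+\sum_\ell V_\ell,\qquad V_\ell=-J\sum_\sigma c^\dagger_{x\sigma}c_{y\sigma}e^{A_x-A_y}+h.c., \tag{1}$$

where $A_x=\alpha(b_x^\dagger-b_x)$. A multiple of the fermion number $N_f$ has been absorbed in the chemical potential $\mu$. The parameters are

$$\alpha=\frac g{\omega_0},\quad U_p=\frac{2g^2}{\omega_0},\quad \gamma=U-U_p,\quad u=\frac U{U_p},\quad \tau=Je^{-\alpha^2},\quad K=\frac{J^2}{U_p}.$$

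Strong coupling means that

$$\varepsilon=\max\{1/\alpha,\ J/g,\ \tau/K\} \tag{2}$$

is small. Equivalently, $\alpha\gg1$ and $\alpha e^{-\alpha^2}\ll J/g\ll1$. This includes the regime of [2], where $J\ll\omega_0$ and $\tau$ is negligible, but it also allows $J\gg\omega_0$. Note that $J/U_p\le\varepsilon^2$ and $K/\omega_0\le\varepsilon^2$.

### A. Quarter-filled states

Let $\Pi_\ell$ project on the singlet $(|\!\uparrow,\downarrow\rangle-|\!\downarrow,\uparrow\rangle)/\sqrt2$ of the bond $\ell$. For a direction $i$ and $a\in\mathbb Z_4$, occupy the wells with

$$x_i+2\sum_{k\ne i}x_k+a\in\{0,1\}\pmod 4 .$$

They form isolated pairs, and each pair is put in a singlet:

```
o--o  .  .  o--o  .  .
.  .  o--o  .  .  o--o
o--o  .  .  o--o  .  .
```

This defines $4d$ crystals $r=1,\dots,4d$, which the lattice symmetries permute transitively. Every bond is a dimer of exactly one crystal. For $O=n_x$ or $O=\Pi_\ell$, let $O_r\in\{0,1\}$ be its value in crystal $r$. Put

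$$J_s=\frac{4J^2}U,\qquad \Delta=K\,\frac{\min(2-u,\,u-1)}u,\qquad \mu=(1-2d)K-\frac{J_s}2+\nu. \tag{3}$$

**Theorem 1.** Let $d\ge2$ and $\lambda>0$. Fix $u\in(1,2)$ and $\nu/K$ with $0<\nu<\Delta$. There are $\varepsilon_0,c,L_0>0$ such that $H-\mu N_f$ has the following properties for $\varepsilon\le\varepsilon_0$ and $L\ge L_0$.

(a) The lowest $4d$ eigenvalues differ by at most $Ke^{-L/4}$, and a gap of at least $cK$ separates them from the rest of the spectrum. Their eigenstates are spin singlets with $N_f=|\Lambda|/2$.

(b) At every temperature $0\le1/\beta\le cK$, any two of the observables $n_x,\Pi_\ell$ satisfy, regardless of their distance,

$$\Big|\langle OO'\rangle-\frac1{4d}\sum_rO_rO'_r\Big|\le\lambda .$$

Moreover, the range of $u$ is sharp:

(c) For fixed $u\notin[1,2]$, the singlet density $|\Lambda|^{-1}\sum_\ell\langle\Pi_\ell\rangle$ in any ground state with $N_f=|\Lambda|/2$ tends to zero as $\varepsilon\to0$, uniformly in $L$.

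For small $\lambda$, part (b) is long-range dimer order. A particle-hole transformation gives the same result at $N_f=3|\Lambda|/2$.

### B. Half-filled states

Let $\boldsymbol\sigma_x$ be the Pauli vector of a singly occupied well, and zero otherwise. Let $-e_H$ be the ground-state energy per bond of the Heisenberg model $\sum_\ell\boldsymbol\sigma_x\cdot\boldsymbol\sigma_y$ on $\Lambda$.

**Theorem 2.** Let $d\ge1$ and $N_f=|\Lambda|$, and let $\gamma/K$ be bounded. Uniformly in $L$, the ground-state energy of $H$ is

$$\frac E{K|\Lambda|}=\min\Big\{\frac\gamma{2K}-2d,\ -d(1+e_H)\Big\}+O(\varepsilon^{1/3}). \tag{4}$$

Put $\gamma_c=-2d(e_H-1)K$. For fixed $(\gamma-\gamma_c)/K\neq0$ and $\varepsilon\to0$, the double occupancy tends to $1/2$ if $\gamma<\gamma_c$ and to $0$ if $\gamma>\gamma_c$.

## III. Effective Hamiltonian

Below, $C$ and $c$ denote positive constants that depend only on $d$ and on the ratios held fixed in the theorems.

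### A. Elimination of the phonons

Two cases are needed:

- (A) $u>1$ is fixed, $|\mu|\le CK$, and $h_x=\omega_0N_x+\gamma D_x$.
- (B) $|\gamma|\le CK$, $\mu=0$, and $h_x=\omega_0N_x$.

For a set $X$ of wells put $h_X=\sum_{x\in X}h_x$. Let $P_X$ project on the kernel of $h_X$, and let $Q_X=1-P_X$. For small $\varepsilon$ we have $h_X\ge\omega_0Q_X$. With $s_x=P_xn_x$, $\hat\Pi_\ell=P_\ell\Pi_\ell$ and $q_x=n_x-1$, define

$$H_{\rm eff}=\sum_\ell(2Ks_xs_y-J_s\hat\Pi_\ell)-(\mu+2dK)\sum_xs_x\qquad\text{in case (A)}, \tag{5}$$

$$H_{\rm eff}=K\sum_\ell(q_xq_y+\boldsymbol\sigma_x\cdot\boldsymbol\sigma_y-1)+\gamma\sum_xD_x\qquad\text{in case (B)}. \tag{6}$$

Equation (5) is the strong-coupling form of the model in [3,4]. The next lemma controls the remainder uniformly in the volume, using a local unitary transformation as in [11].

**Lemma 1.** There is an anti-Hermitian $S=\sum_\ell S_\ell$ with $\|S_\ell\|\le CJ/U_p$ such that

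$$e^S(H-\mu N_f)e^{-S}=h_\Lambda+H_{\rm eff}+\sum_XW_X .$$

Here $W_X$ is a bounded self-adjoint operator on the connected set $X$. The $W_X$ conserve $N_f$ and spin and are covariant under lattice symmetries. In every state,

$$|\langle W_X\rangle|\le\delta^{|X|}\langle K+h_X\rangle,\qquad \delta=C\varepsilon^{1/3}. \tag{7}$$

*Proof.* Put $R_\ell=Q_\ell/h_\ell$ and $S_\ell=R_\ell V_\ell P_\ell-h.c.$ A tunneling event from the phonon vacuum creates $m$ phonons with Poisson probability $p_m$ of mean $2\alpha^2$. Since $\sum_{m\ge1}p_m/m^2\le C\alpha^{-4}$, the bound on $S_\ell$ follows. Moreover $[S_\ell,h_\Lambda]=-V^o_\ell$, where $V^o_\ell=Q_\ell V_\ell P_\ell+h.c.$ Hence

$$e^S\Big(h_\Lambda+\sum_\ell V_\ell\Big)e^{-S}=h_\Lambda+\sum_{n\ge0}\frac1{n!}\,\mathrm{ad}_S^n\sum_\ell\Big(V_\ell-\frac{V_\ell^o}{n+1}\Big).$$

We use the following observation. If $F$ acts on $X$, $\|F\|\le CK$ and $\|P_XFP_X\|\le C\varepsilon K$, then

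$$|\langle F\rangle|\le C\varepsilon\langle K+h_X\rangle. \tag{8}$$

Indeed, $K\|Q_X\psi\|\|\psi\|\le(K/\omega_0)^{1/2}\langle K+h_X\rangle$.

*Order $n=0$.* The term $P_\ell V_\ell P_\ell$ has norm at most $2\tau\le2\varepsilon K$. For $Q_\ell V_\ell Q_\ell$ use $2\alpha e^{A_x}=[b_x+b_x^\dagger,e^{A_x}]$. With $\phi=Q_\ell\psi$ this gives

$$|\langle\phi,V_\ell\phi\rangle|\le\frac{CJ}\alpha\|(N_x+1)^{1/2}\phi\|\,\|\phi\|\le\frac{CJ}g\langle h_\ell\rangle .$$

*Order $n=1$.* Each term has norm at most $CK$. Consider two different bonds with a common well. The outer well $z$ of the bond carrying $V$ is acted on only once, and $\|P_zV_\ell P_z\|\le2Je^{-\alpha^2/2}$. Thus (8) applies.

For equal bonds the projected term is $-P_\ell V_\ell R_\ell V_\ell P_\ell$. Up to $O(\varepsilon K)$ its nonzero elements are as follows.

- One fermion on the bond, or three in case (B), gives $-J^2\sum_{m\ge1}p_m/(m\omega_0)\simeq-K$.
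- A singlet gives $-4J^2\sum_{m\ge0}p_m/(m\omega_0+\gamma)\simeq-J_s$ in case (A), and $-4K$ in case (B).
- A pair next to an empty well, in case (B), gives $-2K$.

Pair tunneling in case (B) is part of the error, since its amplitude has modulus $(2\tau^2/\omega_0)|\sum_{m\ge1}(-2\alpha^2)^m/(m\,m!)|\le4\alpha^2\tau^2/\omega_0$. These elements agree with (5) and (6). The difference satisfies (8), and so does $\mu Q_xn_x$.

*Orders $n\ge2$.* At most $C^nn!$ nested commutators contain a given well, and each acts on at most $n+2$ wells. Their total contribution has norm at most $KC^n(J/U_p)^{n-1}$. The part supported on $X$ is therefore at most $K[C(J/U_p)^{1/4}]^{|X|}$. The commutators of $S$ with $\gamma\sum D_x$ in case (B) obey the same bound. Collecting terms gives (7). ∎

### B. Eigenstates for the lattice

Assume now the hypotheses of Theorem 1(a). Let $s_p$ be the sum of $s_x$ over a plaquette $p$. Each well lies in $m_d=2d(d-1)$ plaquettes. Then

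$$H_0:=h_\Lambda+H_{\rm eff}+\frac{\nu|\Lambda|}2=\sum_xk_x,\qquad k_x=h_x+a_x-\frac\nu{4m_d}\sum_{p\ni x}(s_p-2),$$

$$a_x=\sum_{\ell=\langle x,y\rangle}\Big(Ks_xs_y-\frac{J_s}2\hat\Pi_\ell\Big)+\Big(\frac{J_s}2-K\Big)s_x .$$

A *unit* $v$ of a crystal is one of its empty wells or one of its dimers. Let $\pi_v$ be the rank-one projector on the corresponding state without phonons. For a dimer $\ell$, let $G_\ell$ be $\pi_\ell$ times the empty-well projectors of all its nearest neighbors.

Define $\chi_x^r$ as the product of $\pi_y$ and $G_\ell$ over the empty wells and dimers of crystal $r$ that come within distance 1 of $x$. It acts within distance 3 of $x$. Put $\chi_x^0=1-\sum_r\chi_x^r$.

**Lemma 2.** The $\chi$'s are commuting projectors, and they commute with all $h_y$ and $k_y$. They satisfy $k_x\chi^r_x=0$, and $\chi_x^r\chi_y^{r'}=0$ if $r\ne r'$ and $|x-y|\le1$. Finally,

$$H_0\ge\tfrac12h_\Lambda+cK\sum_x\chi_x^0. \tag{9}$$

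*Proof.* If $\ell'$ shares exactly one well with $\ell$, then $G_\ell\hat\Pi_{\ell'}=\hat\Pi_{\ell'}G_\ell=0$. This gives the commutation relations, and $k_x\chi_x^r=0$ follows by substitution. If $|x-y|\le1$, some dimer of $r$ comes within distance 1 of both wells at a common point. It is not a dimer of $r'$, which gives the orthogonality.

All $s_x$ commute with $H_0$, so their values can be fixed. Let a well with $s_x=1$ have $z_x$ nearest neighbors with $s_y=1$. For $z_x\geq1$, addition of angular momenta gives Anderson's bound [12], $\sum_{\ell\ni x}\hat\Pi_\ell\le(z_x+1)/2$. Therefore

$$a_x=\tfrac12J_s-K\ge\Delta\quad(z_x=0),\qquad a_x=\tfrac12J_s(1-\hat\Pi_\ell)\quad(z_x=1),$$

$$a_x\ge(z_x-1)(K-\tfrac14J_s)\ge\Delta\quad(z_x\ge2).$$

A plaquette with $s_p>2$ has at least $s_p-2$ occupied corners with $z_x\ge2$. Counting only occupied wells in the sums over $z_x$, we obtain

$$H_0\ge h_\Lambda+\sum_{z_x=0}\Delta+\sum_{z_x\ge2}(\Delta-\nu)+\frac{J_s}2\sum_{z_x=1}(1-\hat\Pi_\ell)+\frac\nu{m_d}\sum_p(2-s_p)_+ .$$

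After $h_\Lambda/2$ is set aside, each of the following commuting defects still costs at least $cK$: a well with $Q_x=1$, an occupied well with $z_x\ne1$, an isolated pair in a triplet, and a plaquette with $s_p<2$.

Suppose there is no defect within distance 6 of $x$. Then $s_p=2$ on the cube of radius 5. All mixed second differences of $f(y)=(-1)^{\sum_ky_k}(2s_y-1)$ vanish there, so $f$ is a sum of functions of single coordinates. As $f$ takes only two values, it depends on at most one coordinate $y_i$.

Neighboring rows in direction $i$ are thus complementary. The condition $z_y=1$ forces each row to read $\dots1100\dots$, and all pairs are singlets. Hence $\chi_x^r=1$ for some $r$. So $\chi^0_x$ is bounded by the sum of the nearby defect projectors, and (9) follows. ∎

## IV. Partition Function and Contours

It remains to show that the crystals survive in $H'=H_0+\sum_XW_X$. Write $\beta=Mt$ with an integer $M\ge4$ and $\theta\le tK\le2\theta$. The constant $\theta$ will be chosen large.

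### A. Time slices

For a collection $I$ of connected sets, with union $Y$, define

$$T_I=\sum_{I'\subset I}(-1)^{|I\setminus I'|}\exp\Big[-t\Big(H_0+\sum_{X\in I'}W_X\Big)\Big],\qquad\text{so that}\quad e^{-tH'}=\sum_IT_I .$$

At every well farther than 3 from $Y$, insert $1=\sum_{\xi_x=0}^{4d}\chi_x^{\xi_x}$. The resulting projector $\mathcal X=\prod\chi_x^{\xi_x}$ commutes with $H_0$ and with $W_X$ for $X\in I$. By Lemma 2, only labelings in which adjacent nonzero labels agree need be kept.

The *core* consists of the wells within distance 3 of $Y$ and the $n_0$ wells with $\xi_x=0$. The *bad set* $\mathcal B$ consists of all wells within distance 10 of the core. The other wells are *good*. Put $\eta_x=0$ on $\mathcal B$ and $\eta_x=\xi_x$ elsewhere. Let $T(\eta)$ be the sum of $T_I\mathcal X$ over all $(I,\xi)$ that produce $\eta$. The unit of crystal $\eta_x$ that contains a good well $x$ is called *frozen*.

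**Lemma 3.** Given $\kappa$, take $\theta$ large and then $\varepsilon$ small. Then the trace norm satisfies $\|T(\eta)\|_1\le e^{-\kappa|\mathcal B|}$, and

$$T(\eta)=\prod_{v\ \rm frozen}\pi_v\ \prod_Bt_B . \tag{10}$$

Here $B$ runs over the components of $\mathcal B$, where wells at distance 1 count as adjacent. The operator $t_B$ is even in the fermions and acts on the wells of $B$ outside the frozen units. It depends only on $B$ and the adjacent labels.

*Proof.* Let $H(z)=H_0+\sum_{X\in I}z_XW_X$ with complex $|z_X|\le\delta^{-|X|/2}$. For small $\delta$ we have $\sum_{X\ni x}\delta^{|X|/2}\le1/4$. By (7) and (9), on the range of $\mathcal X$,

$$\mathrm{Re}\,H(z)\ge\tfrac14h_\Lambda+cKn_0-\tfrac14K|Y| .$$

The Trotter formula and Hölder's inequality give $\|e^{-tH(z)}\mathcal X\|_1\le\mathrm{Tr}\,\mathcal Xe^{-t\,\mathrm{Re}H(z)}$. Every well outside the core is fixed by a rank-one projector. Every other well contributes at most $\mathrm{Tr}\,e^{-th_x/4}\le8$.

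The operator $T_I\mathcal X$ is the part of the Taylor series of $e^{-tH(z)}\mathcal X$ that contains every $z_X$, evaluated at $z=1$. Cauchy's estimate therefore yields

$$\|T_I\mathcal X\|_1\le8^{|\mathcal B|}e^{\theta|Y|-c\theta n_0}\prod_{X\in I}2\delta^{|X|/2}.$$

The last product, summed over all $I$ with union $Y$, is at most

$$\delta^{|Y|/4}\prod_{X\subset Y}(1+2\delta^{|X|/4})\le(e\delta^{1/4})^{|Y|}.$$

There are at most $C^{|\mathcal B|}$ choices of $(Y,\xi)$, and $|\mathcal B|\le27^d(|Y|+n_0)$. This proves the norm bound.

On the range of $\mathcal X$, all $k_x$ outside the core vanish. The exponentials thus factorize over the components $B$ and act within distance 1 of the core. If $x$ is farther than 5 from the core, $\chi_x^{\xi_x}$ is a product of unit projectors of nearby wells, all of which carry the label $\xi_x$. The remaining factors of $\mathcal X$ act within distance 8 of the core and do not meet a frozen unit. The conditions on $(I,\xi)$ are independent in different components, so summing gives (10). ∎

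### B. Contours

The partition function is

$$Z=\mathrm{Tr}\,e^{-\beta H'}=\sum_\eta w(\eta),\qquad w(\eta)=\mathrm{Tr}\,T(\eta_M)\cdots T(\eta_1).$$

Now $\eta$ is a configuration on the *cells* of $\mathbb T=\Lambda\times\mathbb Z_M$, with adjacency again in the maximum norm. By Lemma 2, we may restrict to configurations in which adjacent good cells have equal labels. A *contour* $\Gamma$ is a component of the set of bad cells, together with the adjacent labels. The weight factorizes:

$$w(\eta)=\prod_\Gamma\rho(\Gamma). \tag{11}$$

To see this, write the trace with Grassmann variables and phonon numbers between consecutive slices. The kernels of the factors in (10) are even, so they commute. Each $\pi_v=|v\rangle\langle v|$ splits further into an even ket and an even bra.

If $v$ is frozen in two consecutive slices, its ket and bra integrate to 1. If it is frozen in only one of them, all its wells are bad in the other, since a good one would carry the same label. The unmatched bra or ket then belongs to a single contour. Every remaining variable borders a bad cell of exactly one contour. The integral thus splits into one factor per contour, which is (11).

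Call $\Gamma$ *small* if its spatial projection fits into a cube of side $L/4$, and *large* otherwise. For small $\Gamma$, the *exterior* is the component of its complement that contains all cells outside this cube. The complement of the exterior is the *volume* of $\Gamma$.

A small contour has a single label along each component of its complement. Indeed, represent the label $r$ by the $r$-th unit vector of $\mathbb R^{4d}$, and a bad cell by 0. Take the differences of this function on edges touching $\Gamma$, and zero on all other edges. Their sum vanishes around every triangle. It also vanishes along one straight loop in each periodic direction, because for $d\ge2$ these loops can avoid $\Gamma$. Triangles and these loops generate all closed paths. So the differences have a potential, which is constant on $\Gamma$ and on each component of its complement.

Consequently there is a configuration whose only contour is $\Gamma$, and its weight is $\rho(\Gamma)$. It follows that $|\rho(\Gamma)|\le e^{-\kappa|\Gamma|}$. It also follows that $\rho$ is invariant under lattice symmetries and time translations, and is conjugated by time reversal.

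### C. Sum over contours

The next step is the induction of Pirogov-Sinai theory [13]. For $\mathcal V\subset\mathbb T$, let $Z_r(\mathcal V)$ be the sum of (11) over configurations with only small contours and with label $r$ outside their volumes. Each volume and its adjacent cells must lie in $\mathcal V$.

Let $\mathrm{Int}_{r'}\Gamma$ be the union of the interior components with label $r'$. Summing over the outermost contours and iterating gives

$$Z_r(\mathcal V)=\sum_{\{\Gamma\}}\prod_\Gamma\zeta(\Gamma),\qquad \zeta(\Gamma)=\rho(\Gamma)\prod_{r'}\frac{Z_{r'}(\mathrm{Int}_{r'}\Gamma)}{Z_r(\mathrm{Int}_{r'}\Gamma)} . \tag{12}$$

The sum runs over families of mutually non-adjacent contours with exterior label $r$.

We use the Kotecký-Preiss theorem [14] in the following form. Suppose $|\zeta(\Gamma)|\le e^{-\kappa|\Gamma|/2}$, with $\kappa$ above a constant depending on $d$. Then (12) is nonzero, and its logarithm is an absolutely convergent sum over clusters of contours. The clusters of total size $n$ that contain a given cell contribute at most $e^{-\kappa n/4}$.

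Assume this bound on $\zeta$ for volumes of up to $n'$ cells, and set all other $\zeta$ to zero. Distribute the value of each cluster equally over the cells of its volumes. If these volumes contain a given cell, a cluster of size $n$ has a cell within distance $n$ of it. The resulting density is therefore bounded, and it has period 4 in space and 1 in time. By symmetry its mean $\varphi$ is real and independent of $r$.

Only clusters and period cells that meet the boundary $\partial\mathcal V$ cause a deviation from the mean. Hence

$$\big|\log Z_r(\mathcal V)-\varphi|\mathcal V|\big|\le C|\partial\mathcal V| . \tag{13}$$

For a contour with volume $n'+1$, the ratio in (12) involves only smaller contours. By (13) it is at most $e^{C|\Gamma|}$. For large $\kappa$ this closes the induction. Thus (13) holds without truncation, and $Z_r(\mathbb T)=e^{\varphi|\mathbb T|}$.

Large contours and correlations can be treated together. For two wells $x,y$ put $\mathcal P=\sum_r\chi_x^r\chi_y^r$. Expand $1-\mathcal P$ in products $\chi_x^a\chi_y^{a'}$ and insert one such product in the first slice. At a well outside the core the insertion selects a label. At a well in the core it modifies one $t_B$. In both cases Lemma 3 and (11) remain valid.

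Call a contour *distinguished* if it is large or, when there is an insertion, if its volume contains $(x,1)$ or $(y,1)$. Without distinguished contours these two cells have the same label, so the insertion gives zero.

Now fix a nonempty family of distinguished contours, of total size $n$. No other contour encloses one of them. Erasing the others leaves a configuration with good regions $\mathcal V_r$ and weight at most $e^{-\kappa n}$. The sum over the erased contours is $\prod_rZ_r(\mathcal V_r)$, restricted to volumes that avoid the two marked cells. This restriction changes the logarithm by at most $C$. By (13), the family contributes at most $Ce^{\varphi|\mathbb T|}e^{-(\kappa-C)n}$.

At most $C^n$ contours of size $n$ contain a given cell, and large contours have more than $L/4$ cells. Summing over families, we obtain for $M\le3L$ and large $L$

$$Z=4d\,e^{\varphi|\mathbb T|}\big[1+O(L^{d+1}e^{-L})\big],\qquad \langle1-\mathcal P\rangle'\le Ce^{-\kappa/2}+CL^{d+1}e^{-L}. \tag{14}$$

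Here $\langle\cdot\rangle'$ is the Gibbs state of $H'$, and the bound is uniform in $x$ and $y$.

### D. Spectrum and correlations

*Proof of Theorem 1(a).* Take $t=\theta/K$ and $M=L,2L,3L$. Clusters of size below $L/2$ have the same values in all three cases. The three values of $\varphi$ therefore differ by $O(e^{-L})$.

For the eigenvalues $E_j$ of $H'$ put $y_j=\exp(-LtE_j-\varphi L^{d+1})$, with $\varphi$ taken at $M=L$. Then (14) gives

$$\sum_jy_j^k=4d+O(e^{-L/2})\quad(k=1,2,3),\qquad\text{hence}\qquad\sum_jy_j(1-y_j)^2=O(e^{-L/2}).$$

So exactly $4d$ of the $y_j$ equal $1+O(e^{-L/4})$, and the others sum to $O(e^{-L/2})$. This gives the stated splitting and a gap of at least $K/4\theta$.

The same estimates hold when all $W_X$ are multiplied by a number in $[0,1]$. The projector on the lowest $4d$ levels depends continuously on this number and commutes with $N_f$ and the total spin. Its quantum numbers are therefore those of the crystals. ∎

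*Proof of Theorem 1(b).* The bound (14) covers $4\theta/K\le\beta\le L\theta/K$. At the upper end, each of the lowest $4d$ states has weight at least $1/8d$. The bound thus holds in each of them, with a larger constant. At lower temperatures the other states have total weight $O(e^{-L/2})$. Hence $\langle1-\mathcal P\rangle'\le\lambda'$ for all $\beta\ge4\theta/K$, where $\lambda'$ can be made arbitrarily small.

It follows that $\langle\chi_x^r\rangle'$, $\langle\chi_y^r\rangle'$ and $\langle\chi_x^r\chi_y^r\rangle'$ agree within $\lambda'$. By lattice symmetry each equals $1/4d+O(\lambda')$.

Choose $x$ and $y$ in the supports of $O$ and $O'$. Then $OO'\mathcal P=\sum_rO_rO'_r\chi_x^r\chi_y^r$. By the Schwarz inequality, inserting $\mathcal P$ changes $\langle OO'\rangle'$ by at most $\sqrt{\lambda'}$. The Lang-Firsov transformation leaves $O$ and $O'$ unchanged, and $e^S$ changes them by at most $C\varepsilon^2$ in norm. ∎

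*Proof of Theorem 1(c).* For $u>2$ take $\mu=-2dK$, so that $H_{\rm eff}\ge(2K-J_s)\sum_\ell\hat\Pi_\ell$ with $2K>J_s$. A checkerboard of single fermions has $h_\Lambda=H_{\rm eff}=0$. By Lemma 1, the transformed ground state satisfies

$$\tfrac12\langle h_\Lambda\rangle+(2K-J_s)\sum_\ell\langle\hat\Pi_\ell\rangle\le C\delta K|\Lambda| .$$

The claim follows from $\Pi_\ell\le\hat\Pi_\ell+Q_\ell$.

For $u<1$ we have $H\ge\gamma\sum_xD_x-2dJ|\Lambda|$, while a state of local pairs has energy $\gamma|\Lambda|/4$. So the density of singly occupied wells is at most $4dJ/|\gamma|=O(\varepsilon^2)$. ∎

## V. Half Filling

### A. Slow single-fermion tunneling

*Proof of Theorem 2.* By Lemma 1, $E$ differs from the ground-state energy of (6) by at most $C\delta K|\Lambda|$. At half filling $\sum_xD_x=\frac12\sum_xq_x^2$. The Hamiltonian (6) conserves every $n_x$, so it can be regarded as a spin system with four states per well.

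On one sublattice, reverse the signs of $q$, $\sigma^1$ and $\sigma^3$ by a local unitary transformation. The bond term becomes

$$-K\big[q_xq_y+\sigma_x^1\sigma_y^1+(i\sigma_x^2)(i\sigma_y^2)+\sigma_x^3\sigma_y^3+1\big].$$

All matrices here are real, so the model is reflection positive across planes between wells. For projectors $F_x\in\{q^2,1-q^2\}$, the chessboard estimate [15] states that

$$\mathrm{Tr}\Big[e^{-\beta H_{\rm eff}}\bigotimes_xF_x\Big]\le\prod_x\mathrm{Tr}\big[e^{-\beta H_{\rm eff}}F_x^{\otimes\Lambda}\big]^{1/|\Lambda|}.$$

Let $\beta\to\infty$. The energy for any set of singly occupied wells is then at least a weighted mean of two energies. One belongs to the Heisenberg ground state and the other to the checkerboard of pairs. Both states are half filled, and their energies are the two entries in (4). The double occupancy follows because $E$ is concave in $\gamma$ with slope $\sum_x\langle D_x\rangle$. ∎

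In the units of (4), the singlet-dimer and paired-dimer states of [2] have energies $-d-\frac32$ and $\frac\gamma{2K}-d-\frac12$. The alternating state has their mean. All three lie above (4) by a finite amount, since $de_H>3/2$. For the infinite chain $e_H=4\ln2-1$, so $\gamma_c=-4(2\ln2-1)K$.

### B. Fast single-fermion tunneling in the chain

This subsection is a standard weak-coupling renormalization-group calculation. It is not a rigorous proof, and the theorems do not depend on it.

Let $d=1$, fix $\alpha$, and let $J/\omega_0\to0$ with $\gamma=O(J^2/\omega_0)$. Now $\tau$ is the largest fermionic energy. Define the bond and current operators

$$B_x=\sum_\sigma c^\dagger_{x\sigma}c_{x+1,\sigma}+h.c.,\qquad I_x=i\sum_\sigma c^\dagger_{x\sigma}c_{x+1,\sigma}+h.c.$$

In the phonon vacuum, $\langle e^{A_x(t)}e^{\pm A_x}\rangle=\exp(-\alpha^2\mp\alpha^2e^{-\omega_0t})$ at imaginary time $t$. Second-order perturbation theory, as in Hirsch and Fradkin [16], adds to $-\tau\sum B_x+\gamma\sum D_x$ the term

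$$-\frac{\tau^2}{\omega_0}\sum_x\Big[\Phi_+(2\alpha^2)B_x^2+\Phi_-(2\alpha^2)I_x^2+\Phi_+(\alpha^2)\{B_x,B_{x+1}\}-\Phi_-(\alpha^2)\{I_x,I_{x+1}\}\Big].$$

Here $\Phi_\pm(z)=\sum z^m/(m\,m!)$, summed over even ($+$) or odd ($-$) $m\ge1$.

At the Fermi points put $c_x=i^x\psi_R+(-i)^x\psi_L$. Then

$$B_x\to2i(-1)^x(\psi_L^\dagger\psi_R-\psi_R^\dagger\psi_L),\qquad I_x\to2(\psi_L^\dagger\psi_L-\psi_R^\dagger\psi_R).$$

The backward, forward and umklapp amplitudes become

$$g_1=\gamma-\gamma_+,\quad g_2=\gamma+\gamma_-,\quad g_3=\gamma+\gamma_+,\qquad \gamma_\pm=\frac{8\tau^2}{\omega_0}\big[\Phi_\pm(2\alpha^2)-2\Phi_\pm(\alpha^2)\big]>0 .$$

The one-loop flow [17] opens a spin gap for $g_1<0$. It opens a charge gap for $g_3\ne0$ and $2g_2-g_1>-|g_3|$. The last inequality always holds here, because $2g_2-g_1=g_3+2\gamma_-$. When both gaps are open, $g_3>0$ gives bond order and $g_3<0$ gives charge order.

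The chain is thus a Mott insulator for $\gamma>\gamma_+$ and a density wave for $\gamma<-\gamma_+$. In between it is spontaneously dimerized, for

$$|U-U_p|<\gamma_+=\frac{8J^2}{\omega_0}e^{-2\alpha^2}\sum_{m=2,4,\dots}\frac{(2^m-2)\alpha^{2m}}{m\,m!}, \tag{15}$$

with corrections of relative order $J/\omega_0$. This gives analytic boundaries, for every $\alpha$ in this limit, of the type of phase reported in [6].

## VI. Discussion and Conclusion

The origin of the crystal can be read off from (5). An LFA lowers its energy by virtual tunneling into an empty neighboring well, where it excites the HA. A second LFA blocks this process, which acts as a repulsion $2K$. A singlet recovers the exchange energy $J_s$. For $U<2U_p$ this is enough to bind two fermions, and for $U>U_p$ larger clusters are less favorable. The dimers then repel each other and have only $4d$ densest packings.

The crystal needs no modulated lattice. It is incompressible over a finite range of $\mu$ and remains ordered up to temperatures of order $J^2/U$. Its density modulation has the wave vector $(\pi/2,\pi,\dots,\pi)$, up to lattice symmetries.

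Some questions remain open. The constants in Theorem 1 have not been evaluated, and the adiabatic regime $J\gtrsim g$ is not covered. Theorem 2 leaves a window of width $o(K)$ around $\gamma_c$, so it does not prove a discontinuity at fixed $\varepsilon$. A rigorous version of (15) is also missing.

In conclusion, dimer states are true ground states of the Holstein-Hubbard model at moderate interaction. In two and more dimensions they form a gapped crystal at quarter filling, with long-range order at low temperature.
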